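# Convergence of the Continuum Effective Field Theory up to the Heavy-Particle Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two scalar fields of masses $m\le M$ with quartic couplings in four Euclidean dimensions, and the continuum effective theory of the light field obtained by matching at zero momentum. We first derive a position-space flow equation whose solutions can be bounded with no exponential loss in the operator dimension. Using it, we prove that at every order of perturbation theory the sum over effective vertices of all dimensions converges to the Green function of the full theory whenever $\frac12\sum_i|p_i|<2M$. The convergence is geometric. The threshold and the geometric rate are independent of the order, and neither can be improved in general.

## 1. Introduction

This paper has two aims. The first is to set up a renormalization group flow that controls operators of arbitrarily high dimension. The second is to show with it that the low-energy effective field theory is a convergent expansion, and to find its range of convergence.

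By the decoupling theorem [1], a particle of large mass $M$ affects light particles only through renormalizations and corrections suppressed by powers of $1/M$. The leading corrections were factorized into local vertices in [2]. Polchinski's flow equation [3] later gave simple proofs of decoupling [4–6]. Ball and Thorne [5] reached arbitrarily high order in $1/M$ for an effective theory whose cutoff stays of order $M$.

Kim [6,7] constructed the effective theory with the cutoff removed. He proved that vertices of dimension at most $4+2N$ reproduce the light $2n$-point functions up to an error

$$
(m/M)^{2N+2}\,m^{4-2n}\,\mathrm{Plog}(M/m),\qquad |p_i|=O(m),
$$

where Plog is a polynomial in the logarithm. Its dependence on $N$ and on $|p_i|/m$ is not controlled. The bound therefore does not say whether the error tends to zero as $N\to\infty$ at fixed masses, or what happens for $m\ll|p_i|\sim M$.

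Related results leave these questions open. The general theorems on large-mass expansions of Feynman integrals concern asymptotic series [8,9]. Convergence up to a threshold is familiar for particular diagrams [10], but we know of no proof for all diagrams. The closest convergence theorem is that of Hollands and Kopper [11] for the operator product expansion, extended to the massless case in [12]. In [11] an operator of dimension $D$ costs a factor $K^D\max(1,|p|/m)^{cD}$, where $K$ and $c$ depend on the loop order. A factorial compensates for this in the operator product expansion. The heavy-mass expansion has no such factorial, so a bound of this type could only give a range that shrinks with the loop order and with $m/M$.

We must therefore avoid every exponential loss in $D$. The guiding picture is geometric. A heavy loop of length $\ell$ has weight $e^{-M\ell}$ and fits in a ball of radius $\ell/4$. On the complexification of that ball, external plane waves with $\sum|p_i|\le2E$ are at most $e^{E\ell/2}$. This suggests convergence for $E<2M$. We prove that the light loops and all their subtractions leave this condition unchanged. For $m\le E<2M$ the truncation error is $(E/2M)^{2N+2}$ up to a power of $N$, and the power of $\log(M/m)$ is independent of $N$.

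The proof uses several known ideas. A cutoff in the form of a hard core around each vertex comes from real-space renormalization [13]. The growing and merging of balls with additive radii comes from the vortex-ball construction of Jerrard and Sandier [14]. The complex domains are the Lie balls of harmonic function theory [15]. Relevant and irrelevant terms are integrated from opposite ends of the flow, as in [3,6].

Section 2 derives the flow equation. Section 3 states the theorem and proves it, treating in turn renormalizability, the full theory, the effective theory and the external momenta. Section 4 concludes.

## 2. The flow equation in position space

Fix a connected Feynman graph $\Gamma$ with $r$ quartic vertices, at least two external legs, and no line joining a vertex to itself. Each line has mass $m$ or $M$. We identify a set $S$ of vertices with the subgraph containing all lines between them, and call its remaining half-lines its legs. The degree

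$$\omega(S)=4-(\text{number of legs of }S)$$

is even and at most 2. If $S$ is divided into $h$ parts $T$ joined by $I$ lines, then

$$
\sum_T\omega(T)=\omega(S)+4(h-1)-2I. \tag{1}
$$

With a short-distance cutoff $a>0$, the propagator of mass $\mu$ is

$$
P_\mu(x)=\int_0^\infty\frac{du}{(4\pi u)^2}\,e^{-\mu^2u-(x^2+a^2)/4u}
=\frac1{4\pi^2}\int_\mu^\infty ds\,\sqrt{s^2-\mu^2}\;e^{-s\sqrt{x^2+a^2}}. \tag{2}
$$

It is smooth, and all its derivatives decay exponentially. We estimate it at complex points using the Lie norm on $\mathbb C^4$,

$$
L(z)=\inf\Big\{\sum_j|\beta_j||x_j| : z=\sum_j\beta_jx_j,\ \beta_j\in\mathbb C,\ x_j\in\mathbb R^4\Big\}.
$$

This complex norm equals $|z|$ for real $z$, and $|p\cdot z|\le|p|L(z)$ for real $p$.

**Lemma 1.** *For real $c$, the function $P_\mu(c+z)$ is holomorphic in $L(z)<|c|$. With $\gamma=|c|-L(z)$,*

$$
|P_\mu(c+z)|\le\gamma^{-2}(1+\mu\gamma)e^{-\mu\gamma}\le2\gamma^{-2}e^{-\mu\gamma/2}. \tag{3}
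$$

*Proof.* Put $b=(c,a)\in\mathbb R^5$ and $e=b/|b|$, and regard $z$ as $(z,0)$. Suppose that $(b+z)^2=0$. Then $b+z=u+iv$ with $|u|=|v|$ and $u\perp v$. Let

$$f=\big[(e\cdot u)v-(e\cdot v)u\big]/|u|^2,$$

or $f=0$ if $u=0$. We have $f\perp e$ and $|f|\le1$, so $\xi=e+if$ satisfies $|\xi\cdot x|\le|x|$ for real $x$. Also $\xi\cdot(b+z)=0$. Hence $|b|=|\xi\cdot z|\le L(z)$.

For $L(z)<|c|$ it follows that $(b+sz)^2=b^2(1+\beta_1s)(1+\beta_2s)$ with $|\beta_j|\le L(z)/|b|<1$. The square root in (2) thus continues to $\rho=|b|\sqrt{1+\beta_1}\sqrt{1+\beta_2}$. The inequality $\cos^2\frac{\theta_1+\theta_2}2\ge\cos\theta_1\cos\theta_2$ gives

$$
\operatorname{Re}\rho\ge|b|\sqrt{\operatorname{Re}(1+\beta_1)\operatorname{Re}(1+\beta_2)}\ge|b|-L(z)\ge\gamma .
$$

Now use $\sqrt{s^2-\mu^2}\le s$ in (2). ∎

We next define the objects that flow. A *block* $(T,k)$ is a connected set $T$ with an integer label $k\ge|T|$. A *family* $V$ assigns to each block a compactly supported distribution $V_{T,k}$ in the variables $(y_v)_{v\in T}$. A *configuration* $X$ in $(S,k)$ is a partition of $S$ into blocks $(T,k_T)$ with $\sum k_T=k$, together with centres $c_T\in\mathbb R^4$.

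For a smooth function $F$ with polynomially bounded derivatives, put

$$
\langle V;X\rangle(F)=\Big(\bigotimes_TV_{T,k_T}\Big)\Big[F(x)\prod_{(uv)}P_{uv}(x_u-x_v)\Big],\qquad x_v=c_T+y_v\quad(v\in T).
$$

The product runs over lines joining different blocks. We write $\int dX$ for the sum over partitions and labels together with the integral $\int\prod_Td^4c_T\,\delta(\sum k_Tc_T/k)$. This integral is Lebesgue measure on the relative positions of the centres.

At scale $t$, a block occupies the closed ball of radius $tk_T$ about $c_T$. Two blocks are *adjacent* if a line joins them. Let $1_t(X)$ be 1 if all adjacent blocks have disjoint balls, and 0 otherwise. Define

$$
A^t_{S,k}[V]=\int dX\,1_t(X)\,\langle V;X\rangle . \tag{4}
$$

We wish to increase $t$ while keeping (4) fixed.

Fix an ordering of all pairs of vertex sets. *Merging at scale $t$* is the following procedure. Take the first adjacent pair whose balls meet. Replace it by the block $(T_1\cup T_2,k_1+k_2)$ with centre $c=(k_1c_1+k_2c_2)/(k_1+k_2)$, and repeat until no such pair remains. Since $|c-c_1|\le tk_2$ and $|c-c_2|\le tk_1$, *each new ball contains the two that it replaces*. Let $\chi_t(X)$ be 1 if the result is a single block, and 0 otherwise.

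**Lemma 2.** *Let $0\le t\le t'$ and $V'_{S,k}=\int dX\,1_t(X)\chi_{t'}(X)\langle V;X\rangle$. Then $A^{t'}[V']=A^t[V]$.*

*Proof.* We claim that $X$ merges at scale $t'$ to $X'$ if and only if two conditions hold:

1. $1_{t'}(X')=1$.
2. For each block of $X'$, the part of $X$ inside it merges by itself to that block.

These are necessary, because a pair that is first among all meeting pairs is also first within its own part. They are sufficient, because all intermediate balls of a part lie in its final ball, so adjacent blocks of different parts never meet.

The same inclusion shows that, under these conditions, $1_t(X)$ is the product of the factors $1_t$ of the parts. Sort the integral (4) according to $X'$, and integrate first over the relative positions within each part. Each part gives a factor $V'$. The weighted mean of all centres is unchanged by merging, so the remaining integral is $A^{t'}[V']$. ∎

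Given a family $V^{t_0}$ at a scale $t_0\ge0$, Lemma 2 defines $V^t$ for all $t\ge t_0$. The amplitude $A^t_{S,k}[V]$ equals $V_{S,k}$ plus terms from smaller sets, so it determines $V$. Successive applications of Lemma 2 are therefore consistent, and we obtain the flow equation

$$
V^{t'}_{S,k}-V^t_{S,k}=\int_{\ge2\text{ blocks}}dX\;1_t(X)\chi_{t'}(X)\,\langle V^t;X\rangle . \tag{5}
$$

By dominated convergence, $V^t$ tends on each test function to $V^\infty=A^{t_0}[V^{t_0}]$ as $t\to\infty$. If $t_0=0$, it tends to the initial family as $t\to0$.

Our initial families will be supported in $|y_v|\le t_0(k-\frac12)$. By the inclusion of balls, $V^t_{S,k}$ is then supported in $|y_v|\le t(k-\frac12)$. For a linear functional $Y$ attached to $(S,k)$, define

$$
\|Y\|_t=\sup\big\{|Y(F)| : F\text{ polynomial},\ |F|\le1\text{ on }D^t\big\},\qquad
D^t=\{y : L(y_v)\le t(k-\tfrac12)\text{ for all }v\in S\}.
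$$

A function holomorphic near $D^t$ is the uniform limit of its Taylor polynomials on a neighbourhood of $D^t$. Thus $|Y(F)|\le\|Y\|_t\sup_{D^t}|F|$ holds for such functions too, when $Y$ is a distribution with the support just described.

Let $Y_{[j]}(F)$ be $Y$ applied to the part of $F$ that is homogeneous of degree $j$, and define $Y_{[\ge d]}$ and $Y_{[\le d]}$ similarly. Parts of negative degree are zero. Cauchy's estimate and the Schwarz lemma, applied to $s\mapsto F(sy)$, give

$$
\|Y_{[j]}\|_{t'}\le(t/t')^j\|Y\|_t\quad(t'>0),\qquad
\|Y_{[\ge d]}\|_{t'}\le(|d|+1)(t/t')^d\|Y\|_t\quad(t'\ge t). \tag{6}
$$

For $d\le0$ the second inequality holds because the norm decreases with $t$.

**Lemma 3.** *Let $t\le t'\le2t$. Consider the term of (5) with a fixed labelled partition and with arbitrary distributions $Y_T$, supported as above, on its blocks. Its norm $\|\cdot\|_{t'}$ is at most*

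$$
C\,k^{4r}e^{-mt/2}\;t^{-\omega(S)}\prod_Tt^{\omega(T)}\|Y_T\|_t , \tag{7}
$$

*where $C$ depends only on $r$. This remains true if the integrand is multiplied by a phase depending on the centres.*

*Proof.* Let each $y_v$ lie in the domain $D^t$ of its block. If $\chi_{t'}=1$, then $|c_T|\le t'(k-k_T)$, so $x$ lies in the domain $D^{t'}$ of $(S,k)$. If $1_t=1$, each line between blocks satisfies Lemma 1 with $\gamma>t$ and contributes at most $2t^{-2}e^{-mt/2}$. There is at least one such line.

Apply the functionals $Y_T$ one at a time. The centres range over a volume at most $C(tk)^{4(h-1)}$, and (1) gives the power of $t$. ∎

The estimates (6) and (7) contain no constant raised to the degree $j$ or $d$. This is the property we need.

## 3. Convergence of the effective field theory

The full theory has fields $\phi,\psi$ of masses $0<m\le M$ and interaction

$$\frac{g_1}{4!}\phi^4+\frac{g_2}{4!}\psi^4+\frac{g_3}4\phi^2\psi^2 .$$

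We renormalize it by subtraction at zero momentum. The different normalization of heavy legs used in [6,7] is treated at the end of Section 3.4. Let $G^f_{r,2n}$ be the coefficient of a monomial of total degree $r$ in the couplings in the amputated connected function with $2n$ light legs.

The effective theory is that of [6,7], with factors $N!$ absorbed. Its bare interaction is a formal series $\sum_N\alpha^N\mathcal S^N[\phi]$, where $\mathcal S^N$ is local, even, Euclidean invariant and of dimension at most $4+2N$. Let $G^N_{r,2n}$ be the coefficient of $\alpha^N$ in its Green function, and put $\widetilde G^N=\sum_{\nu\le N}G^\nu$. The $\mathcal S^N$ are fixed uniquely, order by order, by

$$
\partial_p^w\big(G^f_{r,2n}-\widetilde G^N_{r,2n}\big)(0)=0,\qquad 2n+|w|\le4+2N. \tag{8}
$$

Here $w$ is a multi-index for $p_1,\dots,p_{2n-1}$, and $p_{2n}=-\sum_{i<2n}p_i$.

We use one standard result. Massive Euclidean amplitudes subtracted at zero momentum, including those with several higher-dimensional vertices, converge with all momentum derivatives when the cutoff is removed. The limits are the regulator-independent BPHZ amplitudes [16,17]; for the present effective theory see [6].

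**Theorem.** *For each $r$ and $w$ there is a constant $C$ such that, for all $N\ge0$, all $0<m\le M$, all $E$ with $m\le E<2M$, and all real momenta with $\sum_{i=1}^{2n}|p_i|\le2E$, the continuum Green functions satisfy*

$$
\big|\partial_p^w\big(G^f_{r,2n}-\widetilde G^N_{r,2n}\big)\big|
\le C\Big(\frac{N+1}{1-E/2M}\Big)^{C}\Big(\frac E{2M}\Big)^{2N+2}\sigma_n\,m^{4-2n-|w|}\Big(1+\log\frac Mm\Big)^{r-1}, \tag{9}
$$

*where $\sigma_1=(E/m)^2$ and $\sigma_n=1$ for $n\ge2$. In particular,*

$$
G^f_{r,2n}=\sum_{N=0}^\infty G^N_{r,2n}\qquad\text{for }\ \tfrac12\sum_i|p_i|<2M ,
$$

*absolutely and locally uniformly, together with all derivatives.*

For fixed $N$ and $E=O(m)$, the bound (9) reduces to the factorization bound of [6,7].

We prove it graph by graph. All bare interactions may be taken Wick ordered, since reordering preserves locality and the bound on the dimension. No line then joins a vertex to itself.

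For connected $S$, let $\mathcal A_S$ be its amplitude as a function of momenta $p_v$ entering its vertices, with $\sum p_v=0$. It is a sum over partitions of $S$ into connected sets $T$. Each term is the Feynman integral in which every $T$ is contracted to a polynomial vertex $z_T$. For a single vertex $z=1$. For $|S|\ge2$, the polynomial $z_S$ has degree at most $\omega(S)$ and is fixed by $\mathcal A_S=O(|p|^{\omega(S)+1})$ as $p\to0$.

From now on $\Gamma$ has only light external legs. Call $S$ *closed* if all its legs are light. The effective amplitude $\sum_\nu\alpha^\nu\mathcal A^\nu_S$ of a closed set is the same sum restricted to closed $T$, with vertices $\sum_\nu\alpha^\nu z^\nu_T$. Put

$$
d_\nu=\omega(S)+2\nu,\qquad \mathcal R^\nu_S=\mathcal A_S-\sum_{j<\nu}\mathcal A^j_S .
$$

The conditions

$$
\deg z_S^\nu\le d_\nu,\qquad \mathcal R_S^{\nu+1}=O(|p|^{d_\nu+1}) \tag{10}
$$

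determine $z^\nu_S$ recursively. By uniqueness, $z^\nu_S$ is Euclidean invariant and depends only on the graph $S$.

Attach Wick-ordered fields to the legs of $z^\nu_S$ and sum over graphs with the usual signs and symmetry factors. This gives a local interaction of dimension at most $4+2\nu$. A contraction of several such vertices is precisely a graph with a partition into closed connected sets. Hence (10) implies (8), this interaction is $\mathcal S^\nu$, and it suffices to bound $\mathcal R_\Gamma^{N+1}$.

### 3.1 Perturbative Renormalizability

Set $M=1$. Fix $N_1=N+1$ and $q=1+1/N_1$, and let the scales $s,t$ range over integer powers of $q$. With this choice $q^{|d|}\le C$ whenever $|d|\le2N_1+4r+1$.

We write $x\lesssim y$ for $x\le C(N_1k)^Cy$, where $k$ is the label of the block in question and $C$ depends only on $r$ and $w$. All inductions giving such bounds are on $|S|\le r$, so $C$ is enlarged a bounded number of times.

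Put $\lambda=1+\log(1/m)$ and $\lambda_t=\lambda+\max(0,\log(1/t))$. Comparison with integrals gives, for bounded exponents $j\ge0$,

$$
\sum_{s<t}\frac st\lambda_s^j\lesssim\lambda_t^j,\qquad
\sum_{s\ge t}e^{-ms/2}\lesssim\lambda_t,\qquad
\sum_ss^{j+1}e^{-ms/2}\lesssim m^{-j-1}. \tag{11}
$$

**Lemma 4.** *Let $Y^t$ be functionals attached to $(S,k)$, with $|S|\ge2$, that tend to $Y^\infty$ on polynomials. Suppose that, for all $t$ or for all $t\ge1$,*

$$
\|Y^{qt}-Y^t\|_{qt}\le\kappa\,t^{-d}\lambda_t^{|S|-2}e^{-mt/2}, \tag{12}
$$

*where $d$ is an integer with $|d|\le2N_1+4r$. Then in the same range of $t$:*

*(a) $\|(Y^\infty-Y^t)_{[\le d]}\|_t\lesssim\kappa\,t^{-d}\lambda_t^{|S|-1}$, and the same holds for each degree $j\le d$ separately.*

*(b) If (12) holds for all $t$ and $Y^t_{[>d]}\to0$ as $t\to0$, then $\|Y^t_{[>d]}\|_t\lesssim\kappa\,t^{-d}\lambda_t^{|S|-2}$.*

*(c) For $t\ge1$, $\|Y^t_{[\ge d]}\|_t\lesssim t^{-d}\big(\|Y^1_{[\ge d]}\|_1+\kappa\lambda^{|S|-1}\big)$.*

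*Proof.* Apply (6) to each increment $Y^{qs}-Y^s$.

For (a), sum over $s\ge t$ and $0\le j\le d$, using $(qs/t)^js^{-d}\le Ct^{-d}$.

For (b), sum over $s<t$, using $(qs/t)^{d+1}s^{-d}\le Ct^{-d}s/t$.

For (c), sum over $1\le s<t$, using $(qs/t)^ds^{-d}\le Ct^{-d}$, and apply (6) also to $Y^1_{[\ge d]}$.

In each case (11) bounds the sum. ∎

The first application is to the renormalized full theory. Define a family $U^t$ starting at $t_0=0$, with labels $k=|S|$ only. For a single vertex, $U^0=\delta$, the evaluation at $y=0$. For $|S|\ge2$, let $U^0_S$ be the combination of derivatives of $\delta$ of order at most $\omega(S)$ for which $(U_S^\infty)_{[\le\omega(S)]}=0$.

At $t=0$ the indicator in (4) equals 1 almost everywhere. For $\sum p_v=0$, the quantity $U^\infty_S(e^{i\sum p_v\cdot y_v})$ therefore obeys the recursion defining $\mathcal A_S$, and so equals $\mathcal A_S$. We claim that

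$$
\|U_S^t\|_t\lesssim t^{-\omega(S)}\lambda_t^{|S|-1}. \tag{13}
$$

This is clear for $|S|=1$. If it holds for smaller sets, Lemma 3 gives (12) with $d=\omega(S)$ and $\kappa\lesssim1$, because $\sum_T(|T|-1)\le|S|-2$. Parts (a) and (b) of Lemma 4 then give (13).

### 3.2 The Full Theory

At $t=1$ we enclose every heavy loop in a block whose label records its size. The light mass must then be tuned for each label separately. To allow for this, we split

$$
U_T^1=\sum_{l\ge0}U_T^{(l)},\qquad U_T^{(l)}=\delta_{l0}U_T^1+b_{T,l}\,\delta . \tag{14}
$$

The numbers $b_{T,l}$ will be chosen below. They are absolutely summable with $\sum_lb_{T,l}=0$, and they vanish unless $T$ is closed and $\omega(T)=2$.

Let $S$ be closed and insert (14) in $U_S^\infty=A^1_{S,|S|}[U^1]$. In a given configuration, group the blocks into components $K$ connected by heavy lines. Let $\ell_K$ be the sum of $|c_T-c_{T'}|$ over the heavy lines joining different blocks of $K$.

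An even number of heavy lines leaves each block. By Euler's theorem, the centres in $K$ lie on a closed polygon of length $\ell_K$. Choose two points $x',x''$ that divide its length in half. Every point $x$ of the polygon has $|x-x'|+|x-x''|\le\ell_K/2$, so it lies within $\ell_K/4$ of $(x'+x'')/2$.

Replace the blocks of $K$ by a single closed block. Its centre is that of the smallest ball containing the $c_T$, and its label is

$$
k_K=|K|+\lceil\ell_K/4\rceil+\sum_{T\subset K}l_T . \tag{15}
$$

At scale 1 its ball contains the balls it replaces. Then merge the resulting configuration at scale 1.

Let $V^1_{S,k}$ be the part of the integral, and of the sum over the $l_T$, for which the outcome is the single block $(S,k)$. The origin is placed at the centre of that block. Put $V^1_{S,k}=0$ if $S$ is not closed, and let $V^t$, $t\ge1$, be the flow of this family.

The replacement (15) acts independently in disjoint closed sets, commutes with translations, and preserves the inclusion of balls. The proof of Lemma 2 therefore applies to it followed by merging. It gives

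$$
\sum_kV^\infty_{S,k}(F)=U_S^\infty(F) \tag{16}
$$

for translation-invariant $F$, for which the choice of origin is immaterial. The rearrangement is allowed because the original sums and integrals converge absolutely.

All our constructions commute with $y\to-y$. Consequently *all parts of odd degree vanish*, here and below.

**Proposition 1.** *The $b_{S,l}$ can be chosen so that, for all closed $S$ and $t\ge1$,*

$$
|b_{S,k-|S|}|\lesssim e^{-4k}\lambda^{|S|-1},\qquad
\|V^t_{S,k}\|_t\lesssim e^{-4k}t^{-\omega(S)}\lambda^{|S|-1},\qquad
(V^\infty_{S,k})_{[<\omega(S)]}=0. \tag{17}
$$

*Proof.* For a single vertex, $V^t_{S,k}=\delta_{k1}\delta$. Assume (17) for smaller sets, and first take $b_{S,l}=0$.

In the integral defining $V^1_{S,k}$, each line between the original blocks satisfies Lemma 1 with $\gamma\ge\max(1,|c_T-c_{T'}|-r)$. The product of the propagators is thus at most $Ce^{-\sum\ell_K}$. By (13) and the induction hypothesis, the product of the norms of the $U_T^{(l_T)}$ is $\lesssim e^{-4\sum l_T}\lambda^{|S|-1}$. Equation (15) gives

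$$\sum_K\ell_K+4\sum_Tl_T\ge4k-8r .$$

The complex points $x$ lie in the domain $D^1$ of $(S,k)$, by the inclusion of balls. The volume of centres and the number of choices of the $l_T$ are at most $Ck^C$. Therefore

$$
\|V^1_{S,k}\|_1\lesssim e^{-4k}\lambda^{|S|-1}. \tag{18}
$$

Lemma 3 gives (12) for $V^t_{S,k}$ with $d=\omega(S)$ and $\kappa\lesssim e^{-4k}$, since labels add and can be distributed in at most $k^r$ ways.

If $\omega(S)=2$, now define $b_{S,k-|S|}$ to be minus the value of $V^\infty_{S,k}(1)$ just obtained. By (18) and Lemma 4(a) it obeys the stated bound. By (16) its sum over $k$ is $-\mathcal A_S(0)=0$, as (14) requires. This choice adds $b_{S,k-|S|}\delta$ to $V^t_{S,k}$ for every $t$. It preserves (18) and the increments, and it makes the degree-zero part of $V^\infty_{S,k}$ vanish. The degree-one part vanishes by parity.

If $\omega(S)\le0$, the last assertion of (17) is empty. In both cases Lemma 4(a) bounds the degrees below $\omega(S)$, and Lemma 4(c) bounds the rest. ∎

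### 3.3 Low-Energy Effective Theory

We now match label by label. Let $\sum_\nu\alpha^\nu V^{t;\nu}$ be the flow from $t_0=0$ of a family $\sum_\nu\alpha^\nu Z^\nu$. Here $Z^\nu_{S,k}$ is a combination of derivatives of $\delta$ of order at most $d_\nu$, and it vanishes unless $S$ is closed. For $t\ge1$ put

$$R^{t;\nu}=V^t-\sum_{j<\nu}V^{t;j},$$

so that $R^{t;0}=V^t$. Since $V^{\infty;\nu}_{S,k}$ equals $Z^\nu_{S,k}$ plus terms from smaller sets, we can fix $Z^\nu_{S,k}$ recursively by

$$
(R_{S,k}^{\infty;\nu+1})_{[\le d_\nu]}=0. \tag{19}
$$

Using parity, and (17) when $\nu=0$, we obtain for every $\nu\ge0$

$$
(R^{\infty;\nu}_{S,k})_{[<d_\nu]}=0,\qquad
(V^{\infty;\nu}_{S,k})_{[\le d_\nu]}=(R^{\infty;\nu}_{S,k})_{[d_\nu]} . \tag{20}
$$

We must check that this is the effective theory defined by (10). By (18) and the bound on the increments, the value of $V^\infty_{S,k}$ on a fixed polynomial is $O(k^{C'}e^{-4k})$. By induction on (19), the same holds for the coefficients of $Z^\nu_{S,k}$. Indeed, the integrals over centres in $A^0$ are bounded independently of the labels, because the origin lies in the convex hull of the centres. The constants in this paragraph may depend on $a$, $m$, $\nu$ and the polynomial; they are used only to justify summation.

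Thus $\sum_kZ^\nu_{S,k}$ converges to a local vertex of degree at most $d_\nu$. On translation-invariant test functions, the integrals in $A^0$ depend on the labels only through the $Z$'s. Summing (19) over $k$ and using (16) therefore gives (10). By uniqueness,

$$
\mathcal A^\nu_S=\sum_kV^{\infty;\nu}_{S,k}\big(e^{i\sum p_v\cdot y_v}\big),\qquad
\mathcal R^\nu_S=\sum_kR^{\infty;\nu}_{S,k}\big(e^{i\sum p_v\cdot y_v}\big). \tag{21}
$$

The same identities hold for momentum derivatives, which insert translation-invariant polynomials.

**Proposition 2.** *For all closed $S$ and $0\le\nu\le N_1$,*

$$
\|V^{t;\nu}_{S,k}\|_t\lesssim e^{-4k}t^{-d_\nu}\lambda_t^{|S|-1}\quad(t>0),\qquad
\|R^{t;\nu}_{S,k}\|_t\lesssim e^{-4k}t^{-d_\nu}\lambda^{|S|-1}\quad(t\ge1). \tag{22}
$$

*Proof.* For a single vertex, $V^{t;0}=R^{t;0}=\delta_{k1}\delta$ and all other terms vanish. Assume (22) for smaller sets and all $\nu\le N_1$.

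*(i) Increments.* For $h$ blocks and $\nu\ge1$, telescoping gives

$$
\bigotimes_{i=1}^hV_i-\sum_{\nu_1+\dots+\nu_h<\nu}\ \bigotimes_{i=1}^hV_i^{\nu_i}
=\sum_{i=1}^h\ \sum_{\nu_1+\dots+\nu_{i-1}<\nu}
\Big(\bigotimes_{j<i}V_j^{\nu_j}\Big)\otimes R_i^{\nu-\nu_1-\dots-\nu_{i-1}}\otimes\Big(\bigotimes_{j>i}R_j^0\Big), \tag{23}
$$

where the scale is suppressed. Hence the increments (5) of both $V^{t;\nu}$ and $R^{t;\nu}$ are sums of at most $C(N_1k)^C$ terms. In each term the orders of the factors add up to $\nu$. Lemma 3 gives (12) for both, with $d=d_\nu$ and $\kappa\lesssim e^{-4k}$.

*(ii) High degrees of the effective vertices.* Since $Z^\nu$ has order at most $d_\nu$, Lemma 4(b) gives the first bound of (22) for $V^{t;\nu}_{[>d_\nu]}$.

*(iii) The remainder.* Because $d_j<d_\nu$ for $j<\nu$,

$$
R^{1;\nu}_{[\ge d_\nu]}=V^1_{[\ge d_\nu]}-\sum_{j<\nu}\big(V^{1;j}_{[>d_j]}\big)_{[\ge d_\nu]} .
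$$

By (6), (17) and step (ii), its norm at scale 1 is $\lesssim e^{-4k}\lambda^{|S|-1}$. Lemma 4(c) now bounds $R^{t;\nu}_{[\ge d_\nu]}$. Lemma 4(a) and the first relation in (20) bound the lower degrees. This proves the second bound of (22).

*(iv) Low degrees of the effective vertices.* Step (iii) and Lemma 4(a) at $t=1$ give

$$\|R^{\infty;\nu}_{[d_\nu]}\|_1\lesssim e^{-4k}\lambda^{|S|-1}.$$

This functional is homogeneous, so its norm at scale $t$ is $t^{-d_\nu}$ times its norm at scale 1. By (20) it equals $V^{\infty;\nu}_{[\le d_\nu]}$. Lemma 4(a), applied to $V^{t;\nu}$, completes the first bound of (22). ∎

For a given $S$, no estimate is iterated in $\nu$: step (iii) uses lower orders only through step (ii). This is why the constants remain polynomial in $N_1$.

### 3.4 Momenta up to the Threshold

Suppose first that $\Gamma$ is one-particle irreducible. The case of a single vertex is trivial, so let $r\ge2$. Let $p_v$ be the total external momentum entering $v$. Then $\sum_v|p_v|\le2E$, with $m\le E<2$.

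Put $\epsilon=(1-E/2)/(2N_1)$, and let $\tau$ be the largest power of $q$ with $\tau E\le2(1-\epsilon)$. Then

$$
1\le\tau\le2/m,\qquad \tau^{-1}\le2E,\qquad \tau^{-2\nu}\le4e^2(E/2)^{2\nu}\quad(0\le\nu\le N_1). \tag{24}
$$

Let $Y^t$ stand for $V^{t;\nu}_{S,k}$ or $R^{t;\nu}_{S,k}$, and absorb the plane waves by setting

$$\widehat Y^t(F)=Y^t\big(e^{i\sum_{v\in S}p_v\cdot y_v}F\big).$$

On $D^\tau$ the exponential is at most $e^{2E\tau k}\le e^{4(1-\epsilon)k}$. Proposition 2 gives

$$
\|\widehat Y^\tau\|_\tau\lesssim e^{-4\epsilon k}\tau^{-2\nu}\tau^{-\omega(S)}\lambda^{|S|-1}. \tag{25}
$$

We claim that for $t\ge\tau$,

$$
\|\widehat Y^{qt}-\widehat Y^t\|_{qt}\lesssim e^{-4\epsilon k}\tau^{-2\nu}t^{-\omega(S)}\lambda^{|S|-2}e^{-mt/2}\qquad(S\subseteq\Gamma), \tag{26}
$$

$$
\|\widehat Y^t\|_t\lesssim e^{-4\epsilon k}\tau^{-2\nu}t^{-\omega(S)}\lambda^{|S|-1}\qquad(S\ne\Gamma). \tag{27}
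$$

The functionals $\widehat Y$ obey the same flow equations as $Y$, apart from the phase $\exp(i\sum_T\sum_{v\in T}p_v\cdot c_T)$. Thus (27) for smaller sets implies (26), by (23) and Lemma 3.

To prove (27) for $S$, there are two cases. If $S$ carries no external leg of $\Gamma$, then $\widehat Y=Y$ and (27) follows from (22). Otherwise $S$ has an external leg and, by irreducibility, at least two further legs. Hence $\omega(S)\le0$. Add the increments (26) at scales $\tau\le s<t$ to (25). Since $s^{-\omega(S)}\le t^{-\omega(S)}$, equation (11) gives (27). This completes the induction.

Now take $S=\Gamma$, for which $\omega=4-2n$. The derivative $\partial_p^w$ inserts a polynomial $F_w$ bounded by $(2tk)^{|w|}$ on $D^t$. From (25) and (26),

$$
|\widehat Y^\infty(F_w)|\lesssim e^{-4\epsilon k}\tau^{-2\nu}\Big[\tau^{|w|-\omega}\lambda^{r-1}+\lambda^{r-2}\sum_{s\ge\tau}s^{|w|-\omega}e^{-ms/2}\Big].
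$$

For $n\ge2$ the bracket is $\lesssim m^{4-2n-|w|}\lambda^{r-1}$, by (11) and (24). For $n=1$ we first use $s^{-2}\le\tau^{-2}\le4E^2$, and obtain $E^2m^{-|w|}\lambda^{r-1}$.

Finally, $\sum_kk^Ce^{-4\epsilon k}$ is bounded by a constant times a power of $1/\epsilon$. Equations (21) and (24) therefore give, for all $\nu\le N_1$,

$$
|\partial_p^w\mathcal A^\nu_\Gamma|+|\partial_p^w\mathcal R^\nu_\Gamma|
\le C\Big(\frac{N_1}{1-E/2}\Big)^C\Big(\frac E2\Big)^{2\nu}\sigma_n\,m^{4-2n-|w|}\lambda^{r-1}. \tag{28}
$$

This is uniform in $a$, so it holds in the continuum.

It remains to treat reducible graphs. We first show that their amplitudes are the usual products. By (10) and parity,

$$
\mathcal A_K^\nu,\ \mathcal R_K^\nu=O(|p|^{\omega(K)+2\nu})\qquad(p\to0) \tag{29}
$$

for closed $K$, and $\mathcal A_K=O(|p|^{\omega(K)})$ for every connected $K$.

Let $S$ be a tree of $h\ge2$ irreducible components $K$, and suppose that all smaller reducible sets have vanishing vertices $z$ and $z^\nu$. Without its own overall vertex, the amplitude of $S$ is the product of the component amplitudes and the connecting propagators. By (1), $\sum_K\omega(K)=\omega(S)+2(h-1)$. This product already satisfies the condition that fixes $z_S$, so $z_S=0$.

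If $S$ is closed, every cut contains an even number of heavy lines. The connecting lines are then light and the components are closed. Equations (23) and (29) show that the product also satisfies (10), so $z^\nu_S=0$. The product formula follows by induction.

Apply (23) to this formula for $\mathcal R_\Gamma^{N_1}$ in the continuum. It gives at most $CN_1^C$ terms, in each of which the orders add up to $N_1$. The leg momenta of any component are sums over disjoint sets of the $p_i$, so (28) applies to it with the same $E$.

A component with two legs carries a partial sum $Q$ of the $p_i$, and $|Q|\le E$ by momentum conservation. For it we use (28) with $E_Q=\max(m,|Q|)$ in place of $E$. The connecting propagators satisfy

$$|\partial^w(Q^2+m^2)^{-1}|\le CE_Q^{-2}m^{-|w|}.$$

Root the tree at a component with at least four legs if $n\ge2$, and at any component if $n=1$. For each two-leg component other than the root, the propagator leading towards the root cancels its factor $E_Q^2$. The remaining dimensional factors multiply to at most $\sigma_nm^{4-2n-|w|}$, and the logarithms to at most $\lambda^{r-1}$. Summing over the finitely many graphs of order $r$ and restoring $M$ proves (9). ∎

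We add two remarks.

(i) *The threshold and the rate are optimal.* At order $g_3^2$ the four-point function is proportional to the sum over three channels of the heavy bubble,

$$
\int_0^1dx\,\log\Big(1+x(1-x)\frac{Q^2}{M^2}\Big)=\sum_{\nu\ge1}\frac{(-1)^{\nu-1}(\nu!)^2}{\nu\,(2\nu+1)!}\Big(\frac{Q^2}{M^2}\Big)^\nu .
$$

The effective theory has no loop at this order, so $G^\nu$ is the $\nu$-th Taylor term. Take $p_1=p_2=-p_3=-p_4$ with $|p_i|=E/2$. One channel has $Q^2=E^2$ and the other two have $Q=0$. By Stirling's formula, $|G^\nu|$ is asymptotic to a nonzero constant times $\nu^{-3/2}(E/2M)^{2\nu}$. The series diverges for $E>2M$, and the ratio $E/2M$ in (9) cannot be replaced by a smaller one.

(ii) *The theorem holds with the normalization of [6,7], with the logarithm in (9) replaced by a $\mathrm{Plog}(M/m)$ independent of $N$.* In those papers the vertices with heavy legs are normalized at momenta of order $M$. That theory is obtained from ours by rescaling $\psi$ and substituting formal series in the couplings for $M^2$, $g_2$ and $g_3$.

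By Eq. (3.24) of [6], its Green functions with $j$ legs, some of them heavy, have zero-momentum derivatives bounded by $M^{4-j-|w|}\mathrm{Plog}(M/m)$ when $j+|w|\le4$. The dimensionless coefficients of the substitution are therefore bounded by $\mathrm{Plog}(M/m)$. By uniqueness in (8), the same substitution relates the two effective theories. The new remainder is thus a finite combination of the derivatives $(M\partial_M)^i$, $i\le r$, of our remainders, with coefficients independent of $N$ and $p$.

Our remainders are multilinear in the heavy propagators, so these derivatives act only on those propagators. Put $s=Mu$ in (2) and use $|\rho|\le2|b|$ from the proof of Lemma 1. This shows that $(M\partial_M)^iP_M$ obeys the first bound in (3) with an extra factor $C(|c|/\gamma)^i(1+M\gamma)^i$.

In every application $|c|/\gamma\le k$. The factor $(1+M\gamma)^i$ is absorbed by the exponential in Lemma 3, and it is at most $Ck^i$ in the proof of (18). The proof therefore applies to the differentiated propagators as well.

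## 4. Conclusions

For the two-scalar model, heavy-mass factorization holds as a convergent expansion. At each order in the couplings, the continuum effective theory with vertices of all dimensions reproduces the light-particle Green functions exactly for $\frac12\sum|p_i|<2M$. No hierarchy between the masses beyond $m\le M$ is needed, and exceptional momenta are included. The constant $2M$ enters the proof at one point: a closed heavy loop of length $\ell$ lies in a ball of radius $\ell/4$. The light loops and their subtractions cost only powers of the operator dimension.

The result is perturbative. We have not estimated the growth of $C$ with $r$, and we make no claim about the sum over orders in the couplings. It concerns real Euclidean momenta, $m>0$, and matching at zero momentum. Minkowski momenta, massless light fields and minimal subtraction would need further arguments.

## References

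[1] T. Appelquist and J. Carazzone, Phys. Rev. D **11** (1975) 2856.

[2] C. Lee, Nucl. Phys. B **161** (1979) 171; Y. Kazama and Y.-P. Yao, Phys. Rev. D **21** (1980) 1116.

[3] J. Polchinski, Nucl. Phys. B **231** (1984) 269.

[4] L. Girardello and A. Zaffaroni, Nucl. Phys. B **424** (1994) 219, hep-th/9401104.

[5] R. D. Ball and R. S. Thorne, Ann. Phys. **241** (1995) 368, hep-th/9404156.

[6] C. Kim, Ann. Phys. **243** (1995) 117, hep-th/9402117.

[7] C. Kim, *Wilson Renormalization Group and Continuum Effective Field Theories*, hep-th/9810056.

[8] V. A. Smirnov, Commun. Math. Phys. **134** (1990) 109.

[9] A. Põldaru, *Expansion by Regions Derivation from the Mellin Transform*, arXiv:2607.26291.

[10] J. Fleischer, M. Tentyukov and O. L. Veretin, *Multi-Loop Calculations in the Standard Model: Techniques and Applications*, hep-ph/9711437.

[11] S. Hollands and C. Kopper, Commun. Math. Phys. **313** (2012) 257, arXiv:1105.3375.

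[12] J. Holland, S. Hollands and C. Kopper, Commun. Math. Phys. **342** (2016) 385, arXiv:1411.1785.

[13] J. M. Kosterlitz, J. Phys. C **7** (1974) 1046; J. Cardy, *Scaling and Renormalization in Statistical Physics* (Cambridge University Press, 1996).

[14] R. L. Jerrard, SIAM J. Math. Anal. **30** (1999) 721; E. Sandier, J. Funct. Anal. **152** (1998) 379.

[15] J. Siciak, Ann. Polon. Math. **29** (1974) 67.

[16] K. Hepp, Commun. Math. Phys. **2** (1966) 301; W. Zimmermann, Commun. Math. Phys. **15** (1969) 208; Ann. Phys. **77** (1973) 536.

[17] G. Keller and C. Kopper, Commun. Math. Phys. **148** (1992) 445; **153** (1993) 245.
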